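\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{An approximate version of Erd\H{o}s's conjecture\\ for ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordered graph is a graph with a linear order on its vertices. Its ordered Ramsey number is the least $N$ for which every red-blue coloring of the pairs of $\{1,\dots,N\}$ contains a monochromatic copy of the graph with the vertices in the given order.

Erd\H{o}s conjectured, and Sudakov proved, that the ordinary Ramsey number of a graph with $m$ edges and no isolated vertices is at most $2^{O(\sqrt m)}$. Brada\v{c}, Morawski, Sudakov and Wigderson asked whether this remains true for ordered graphs. We show that it does, up to the position of a few vertices. For every fixed $\epsilon>0$, a coloring on $2^{O(\sqrt m)}$ vertices contains a monochromatic copy of the graph in which all but at most $\epsilon\sqrt m$ vertices are in the given order. The exponent is best possible up to a constant factor. The question in its exact form remains open.
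\end{abstract}

\section{Introduction}

A typical theorem of Ramsey theory says that some prescribed pattern survives however a sufficiently large structure is divided into a few classes. For graphs, the necessary size is measured by the \emph{Ramsey number} $r(H)$, the least $N$ such that the edges of $K_N$ cannot be colored red and blue without creating a monochromatic copy of $H$. The classical bounds of Erd\H{o}s and Szekeres \cite{ES} and Erd\H{o}s \cite{E47} give $2^{n/2}\le r(K_n)\le 4^n$ for $n\ge 3$. The base of the upper bound was lowered only recently \cite{CGMS}.

Sparse graphs have much smaller Ramsey numbers. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved that $r(H)$ is linear in the number of vertices when the maximum degree is bounded. The dependence on the degree was improved by Graham, R\"odl and Ruci\'nski \cite{GRR} and by Conlon, Fox and Sudakov \cite{CFS}, and its correct order in the exponent was found by Dragani\'c and Sudakov \cite{DS}. Taking the number of edges as the parameter instead, Erd\H{o}s \cite{E84} conjectured that $r(H)\le 2^{O(\sqrt m)}$ whenever $H$ has $m$ edges and no isolated vertices. After partial results of Alon, Krivelevich and Sudakov \cite{AKS}, this was proved by Sudakov \cite{S}. It has now been extended to any fixed number of colors \cite{DS}.

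Much less is known when the vertices are ordered. An \emph{ordered graph} is a graph $H$ with a linear order on $V(H)$. A copy of $H$ in a graph on $[N]=\{1,\dots,N\}$ is \emph{ordered} if the embedding is an increasing map. The \emph{ordered Ramsey number} $r_<(H)$ is the least $N$ which forces a monochromatic ordered copy. These numbers were first studied systematically by Conlon, Fox, Lee and Sudakov \cite{CFLS} and by Balko, Cibulka, Kr\'al and Kyn\v{c}l \cite{BCKK}. Both groups showed that order can be very expensive: even for matchings, $r_<(H)$ may grow faster than any polynomial.

Nevertheless, Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW} expected Erd\H{o}s's bound to survive. They asked whether $r_<(H)\le 2^{O(\sqrt m)}$ for every ordered graph $H$ with $m$ edges and no isolated vertices, and proved that $r_<(H)\le 2^{O(\sqrt m(\log\log m)^{3/2})}$. We do not settle their question. We prove that the conjectured bound holds for every such graph if a small number of vertices may be out of place.

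Call a copy of $H$ \emph{$k$-almost ordered} if the embedding is increasing on all but at most $k$ vertices of $H$. All edges of $H$, including those at the exceptional vertices, must still be present. The \emph{width} of $H$ is the least $w$ such that every initial segment of $V(H)$ contains at most $w$ vertices with a neighbor outside the segment.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following holds for all $m\ge1$ and $0<\epsilon\le 1/4$. If
$$N\ge 2^{c\sqrt m\,\log(1/\epsilon)\log\log(1/\epsilon)},$$
then in every red-blue edge-coloring of the complete graph on $[N]$, one of the colors contains an $\epsilon\sqrt m$-almost ordered copy of every ordered graph with at most $m$ edges and no isolated vertices. The same color contains an ordered copy of each of these graphs whose width is at most $\sqrt m/\epsilon$.
\end{theorem}

For fixed $\epsilon$ the exponent cannot be improved by more than a constant factor, as complete graphs show. The second assertion answers the question of \cite{BMSW} for graphs of width $O(\sqrt m)$. In the first assertion $H$ may have as many as $2m$ vertices, so the exceptional ones can be a very small proportion. They are also too few to dispose of the vertices of large degree, since $H$ may contain a clique of order $\sqrt m$. For $\epsilon<1/\sqrt m$, when no exceptions are allowed, the bound of \cite{BMSW} is better than ours.

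Section 2 collects the tools for the proof, and Section 3 proves Theorem \ref{main}. In Section 4 we describe what stands between this theorem and the exact statement, and mention some open problems. Logarithms are to base $2$, and constants are not optimized.

\section{Dense sets, slots and other tools}

All graphs in this section have vertex set $[N]$. We write $X<Y$ if every element of $X$ is smaller than every element of $Y$. The \emph{density} between disjoint nonempty sets $X$ and $Y$ is the proportion of pairs in $X\times Y$ which are edges. We denote the common neighborhood of a set $T$ by $\Gamma(T)$, with $\Gamma(\emptyset)=[N]$.

\begin{definition}
Let $0<\rho,\eta<1$. A set $A$ is \emph{$(\rho,\eta)$-dense} if the density between $X$ and $Y$ is at least $\eta$ for all subsets $X<Y$ of $A$ with $|X|,|Y|\ge\rho|A|$.
\end{definition}

A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. A graph with $e$ edges is $\sqrt{2e}$-degenerate. The first lemma is the greedy embedding of Graham, R\"odl and Ruci\'nski \cite{GRR}, which was used for ordered graphs in \cite{CFLS}.

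\begin{lemma}\label{greedy}
Let $F$ be a $d$-degenerate graph with vertices $v_1,\dots,v_n$, and let $A$ be $(\rho,\eta)$-dense. If $C_1<\dots<C_n$ are subsets of $A$, each of size at least $n\eta^{-d}\rho|A|$, then there is a copy of $F$ in which each $v_i$ lies in $C_i$.
\end{lemma}

\begin{proof}
We embed the vertices in a sequence in which each has at most $d$ earlier neighbors. For an unembedded $v_i$, let $C_i'$ be the set of vertices of $C_i$ adjacent to the images of all its embedded neighbors. We maintain that $|C_i'|\ge\eta^a|C_i|$, where $a\le d$ is the number of these neighbors. In particular $|C_i'|\ge n\rho|A|$.

Let $v_i$ be the next vertex and $v_j$ an unembedded neighbor of it. Since $A$ is $(\rho,\eta)$-dense, fewer than $\rho|A|$ vertices of $C_i'$ have fewer than $\eta|C_j'|$ neighbors in $C_j'$. There are fewer than $n$ choices of $j$. Hence some vertex of $C_i'$ has at least $\eta|C_j'|$ neighbors in every such $C_j'$, and we take it as the image of $v_i$.
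\end{proof}

Next we need a standard form of dependent random choice (see \cite{AKS,FS}), stated for pairs of density close to one.

\begin{lemma}\label{drc}
Suppose that the density between $X$ and $Y$ is at least $1-\eta$, where $\eta\le1/2$. Let $r,u$ be positive integers and let $D>0$ satisfy $uD\ge r\log N$. Then there is $Y'\subseteq Y$ with $|Y'|\ge 4^{-\eta u}|Y|-1$ such that any at most $r$ vertices of $Y'$ have at least $2^{-D}|X|$ common neighbors in $X$.
\end{lemma}

\begin{proof}
Choose $u$ vertices of $X$ uniformly and independently, and let $Y_0$ be their common neighborhood in $Y$. By convexity, $\mathbb E|Y_0|\ge(1-\eta)^u|Y|\ge4^{-\eta u}|Y|$. Call a set of at most $r$ vertices bad if it has fewer than $2^{-D}|X|$ common neighbors in $X$. There are at most $N^r$ bad sets, and each lies in $Y_0$ with probability at most $2^{-uD}$. So the expected number of bad subsets of $Y_0$ is at most $1$. Deleting a vertex from each of them leaves a set of expected size at least $4^{-\eta u}|Y|-1$.
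\end{proof}

If no large set is dense in red, then pairs which are almost entirely blue can be found everywhere. Applying Lemma \ref{drc} to such pairs recursively gives a long sequence of sets with many complete blue connections.

\begin{lemma}\label{chain}
Let $h,z$ be positive integers, and let $M\ge1$, $D\ge2$ and $\eta\le1/2$ satisfy $2^{h+2}z\eta\log N\le D^2$. Let $\mathcal A$ be a family of nonempty sets, and suppose that at most $z$ vertices of each member are \emph{marked} for that member. In a red-blue coloring, let $U$ be a set of size at least $(2^{2D}/\rho)^hM$ such that every $W\subseteq U$ with $|W|\ge M$
\begin{itemize}
\item[(i)] is not $(\rho,\eta)$-dense in red, and
\item[(ii)] has a subset belonging to $\mathcal A$.
\end{itemize}
Then there are members $A_1<\dots<A_{2^h}$ of $\mathcal A$ such that, whenever $i<j$, all edges between $A_i$ and the marked vertices of $A_j$ are blue.
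\end{lemma}

\begin{proof}
Put $\lambda=2^{2D}/\rho$, $r=2^hz$ and $u=\lceil r\log N/D\rceil$. The assumptions give $2\eta u\le D/2+1\le D$. We show by induction on $g\le h$ that every $W\subseteq U$ with $|W|\ge\lambda^gM$ contains a sequence of $2^g$ sets with the required property. The case $g=0$ is (ii).

Let $g\ge1$. By (i), $W$ has subsets $X<Y$, both of size at least $2^{2D}\lambda^{g-1}M$, with blue density at least $1-\eta$ between them. Lemma \ref{drc} gives $Y'\subseteq Y$ of size at least $2^{-D}|Y|-1\ge\lambda^{g-1}M$. By induction, $Y'$ contains a sequence of $2^{g-1}$ sets. Together they have at most $r$ marked vertices. The common blue neighborhood of these vertices in $X$ therefore has size at least $2^{-D}|X|\ge\lambda^{g-1}M$. We apply the induction hypothesis to this neighborhood and concatenate the two sequences.
\end{proof}

The last lemma is our means of controlling the order. It finds a long increasing sequence of sets, which we call \emph{slots}, together with a much smaller set $Z$. If $T$ is completely joined to $Z$, then $\Gamma(T)$ is large in nearly every slot. Dragani\'c and Sudakov \cite{DS} use a related count to show that a tuple of vertices can obstruct only a few vertices of a well chosen clique. Here each vertex of $Z$ protects many slots, one at each scale around it.

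\begin{lemma}\label{slots}
Let $N\ge4$, let $t,R$ be positive integers with $t\le2^R$, and let $|A|\ge t2^R$. Then there are a set $Z\subseteq A$ of size $t$ and subsets $I_1<\dots<I_{tR}$ of $A$ with the following property. For every $T\subseteq[N]$ with $Z\subseteq\Gamma(T)$, all but at most $2|T|\log N$ of the indices $i$ satisfy
$$|\Gamma(T)\cap I_i|\ge\frac{8^{-R}|A|}{2t}.$$
\end{lemma}

\begin{proof}
Take subsets $W_1<\dots<W_t$ of $A$ of a common size $w\ge|A|/(2t)$ which is divisible by $2^R$. Split each $W_p$ into its left and right halves, split these in the same way, and continue for $R$ steps. We obtain a binary tree of sets with root $W_p$ and $2^R$ leaves. Choose vertices $z_p\in W_p$ uniformly and independently, and let $Z=\{z_1,\dots,z_t\}$.

The path from $W_p$ to the leaf containing $z_p$ has $R$ nodes other than the root. We take their $R$ siblings as slots. They are disjoint intervals of $W_p$, so all $tR$ slots can be numbered increasingly. Each has at least $2^{-R}w$ vertices, which deals with $T=\emptyset$.

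Fix a nonempty $T$. Call a node \emph{light} if it contains fewer than $8^{-R}w$ vertices of $\Gamma(T)$, and \emph{heavy} otherwise. For a leaf $L$, let $b(L)$ be the number of light siblings along the path to $L$. Let $L_p$ be the leaf containing $z_p$. We claim that
\begin{equation}\label{moment}
\mathbb E\Big[\mathbf 1_{\{z_p\in\Gamma(T)\}}\,2^{b(L_p)}\Big]\le1+2^{-R}.
\end{equation}
The light leaves contribute at most $2^R\cdot8^{-R}\cdot2^R=2^{-R}$ to this expectation. The heavy leaves, if there are any, contribute at most $\sum_{L\text{ heavy}}2^{b(L)-R}$. To bound this sum, walk down from the root, choosing at each step uniformly among the children which contain a heavy leaf. A light node contains no heavy leaf, so on the way to a heavy leaf $L$ at least $b(L)$ steps are forced. Thus the walk ends at $L$ with probability at least $2^{b(L)-R}$, and the sum is at most $1$. This proves \eqref{moment}.

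The number of light slots is $B=\sum_pb(L_p)$. By independence,
$$\mathbb E\Big[\mathbf 1_{\{Z\subseteq\Gamma(T)\}}\,2^{B}\Big]\le(1+2^{-R})^t\le e.$$
By Markov's inequality, the probability that $Z\subseteq\Gamma(T)$ and $B\ge2|T|\log N$ is at most $eN^{-2|T|}$. The sum of these probabilities over all nonempty $T$ is at most $\sum_{k\ge1}eN^{-k}=e/(N-1)<1$. Hence some choice of $Z$ works for every $T$.
\end{proof}

\section{Proof of the main result}

Here is an outline of the argument. Suppose that every large subset of a set $U$ contains a pair which is very sparse in red. If every large subset of $U$ also contains a set which is dense in blue, then Lemma \ref{chain} gives $K$ such sets in increasing order. We cut $H$ into intervals, each spanning about $m/K$ edges at most, and embed one interval in each set. The edges inside an interval are handled greedily. The edges to earlier intervals rule out a few slots for each vertex, and a random shift of the assignment of slots leaves very few vertices in trouble. These vertices are sent to a clique in the last set.

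Otherwise some large subset of $U$ contains no set which is dense in blue. Since an interval of $H$ has degeneracy only $O(\sqrt{m/K})$, the density we asked for was weak, and its failure produces large pairs which are very sparse in blue. We then repeat the argument with the colors exchanged and $K$ doubled. An iteration which alternates between the colors, with losses forming a convergent series, was used by Sudakov \cite{S}. The idea of embedding sparser pieces of a graph in several dense sets which are almost completely joined appears in \cite{CFS}.

We now fix the parameters. Write $s=\sqrt m$. Let $\ell$ be an integer which exceeds a sufficiently large absolute constant $\ell_0$ and satisfies $2^\ell\le2s$. In particular, $m$ is large. Until the last paragraph of this section, $\epsilon=2^{-\ell}$. Let $\mathcal H$ be the family of ordered graphs with at most $m$ edges and no isolated vertices. Each of them has at most $2m$ vertices. Call a color \emph{universal} if it contains an $\epsilon s$-almost ordered copy of every $H\in\mathcal H$, and an ordered copy of every $H\in\mathcal H$ of width at most $s/\epsilon$.

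Put $h_0=\lceil8\log\ell\rceil$ and $h_1=\lceil\log(2m)\rceil$, and note that $h_0<h_1$. For $h_0\le h\le h_1$ define
$$D_h=2^{-h/4}s,\qquad \eta_h=2^{-4h}\epsilon,\qquad \rho_{h_0}=2^{-2\ell s},\qquad \rho_{h+1}=2^{-5D_h},$$
$$M_{h_1}=2^{2s},\qquad M_{h-1}=\big(2^{2D_h}/\rho_h\big)^hM_h .$$
Let $N=\lceil M_{h_0-1}\rceil$. The series $\sum h2^{-h/4}$ converges and $h_0$ is large, so
\begin{equation}\label{size}
\log N\le 1+2s+2h_0\ell s+7s\sum_{h\ge h_0}h\,2^{-(h-1)/4}\le18s\,\ell\log\ell .
\end{equation}

Fix a red-blue edge-coloring of the complete graph on $[N]$. We say that $U$ is \emph{$h$-sparse} in a color if $|U|\ge M_{h-1}$ and no subset of $U$ of size at least $M_h$ is $(\rho_h,\eta_h)$-dense in that color. The next lemma is the step which will be iterated.

\begin{lemma}\label{step}
Let $h_0\le h\le h_1$, and suppose that $U$ is $h$-sparse in red. Then either blue is universal, or $h<h_1$ and some subset of $U$ is $(h+1)$-sparse in blue. The same holds with the colors exchanged.
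\end{lemma}

\begin{proof}
Put $K=2^h$, $D=D_h$, $R=\lfloor D\rfloor$ and $t=\lceil K^2s/\epsilon\rceil$. We have $\ell^8\le K\le4m$ and $1/\epsilon\le2s$. Therefore $D\ge m^{1/4}/2$ and $t\le64m^3$. Together with \eqref{size}, this gives
\begin{equation}\label{ineq}
\log N\le K^{1/4}s,\qquad 4mt\le2^D,\qquad \ell+4h+4\le K^{1/4}/2 .
\end{equation}
Moreover,
$$2^{h+2}\cdot2t\cdot\eta_h\log N\le16K^{-3/4}m\le K^{-1/2}m=D^2 .$$
So Lemma \ref{chain} applies to $U$, with $\rho=\rho_h$, $\eta=\eta_h$, $M=M_h$ and $z=2t$, for any family $\mathcal A$ satisfying its condition (ii).

If $h=h_1$, let $\mathcal A$ be the family of singletons, with the only vertex marked. We obtain a blue clique of order $K\ge2m$, so blue is universal.

Now let $h<h_1$, and assume that no subset of $U$ is $(h+1)$-sparse in blue. Let $\mathcal A$ be the family of subsets of $U$ which have size at least $M_{h+1}$ and are $(\rho_{h+1},\eta_{h+1})$-dense in blue. By assumption, $\mathcal A$ satisfies (ii). We prove that blue is universal. From here on, adjacency and neighborhoods refer to the blue graph.

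Let $A\in\mathcal A$. By \eqref{ineq} we have $t\le2^R$, and hence $|A|\ge2^{2s}\ge t2^R$. Lemma \ref{slots} provides a set $Z(A)$ and $P=tR$ slots in $A$, where
\begin{equation}\label{P}
P\ge\frac{K^{7/4}m}{2\epsilon}\ge4m .
\end{equation}
Call a subset of $A$ \emph{large} if it has at least $8^{-R}|A|/(2t)$ vertices. Taking $T=\emptyset$ in Lemma \ref{slots} shows that every slot is large. Put $d=2s/\sqrt K$. The last inequality in \eqref{ineq} gives $\eta_{h+1}^{-d}\le2^D$, so
$$2m\,\eta_{h+1}^{-d}\rho_{h+1}\le2m\cdot2^{-4D}\le\frac{8^{-R}}{2t}.$$
Lemma \ref{greedy} therefore yields the following.
\begin{itemize}
\item[$(*)$] If $F$ is a $d$-degenerate graph with vertices $v_1,\dots,v_n$, where $n\le2m$, and $C_1<\dots<C_n$ are large subsets of $A$, then there is a blue copy of $F$ with each $v_i$ in $C_i$.
\end{itemize}
In particular, $A$ contains a blue clique $Q(A)$ of order $\lfloor\epsilon s/K\rfloor$. We mark the vertices of $Z(A)\cup Q(A)$, of which there are at most $2t$. By Lemma \ref{chain}, there are $A_1<\dots<A_K$ in $\mathcal A$ such that $Z(A_j)\cup Q(A_j)$ is completely joined to $A_i$ whenever $i<j$.

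Let $H\in\mathcal H$. Going from left to right, cut $V(H)$ into intervals $V_1,V_2,\dots$, each as long as possible subject to spanning at most $m/(K-1)$ edges. Every interval but the last spans more than $m/(K-1)$ edges once the next vertex is added to it, and these sets of edges are disjoint. So there are at most $K-1$ intervals. Each of them induces a $d$-degenerate graph, since $\sqrt{2m/(K-1)}\le d$.

For $j=1,2,\dots$ we declare some vertices of $V_j$ \emph{exceptional} and embed the others in $A_j$, in the correct order. Suppose that this has been done for the earlier intervals, and let $v_1<\dots<v_n$ be the vertices of $V_j$. Let $T_i$ be the set of images of the non-exceptional neighbors of $v_i$ in $V_1\cup\dots\cup V_{j-1}$. Then $Z(A_j)\subseteq\Gamma(T_i)$. Let $I_1<\dots<I_P$ be the slots of $A_j$, and call $I_p$ \emph{poor} for $v_i$ if $\Gamma(T_i)\cap I_p$ is not large. By Lemma \ref{slots}, at most $2|T_i|\log N$ slots are poor for $v_i$.

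Choose $x$ uniformly from $\{0,1,\dots,\lfloor P/2\rfloor\}$, and assign the slot $I_{i+x}$ to $v_i$. This is possible because $n\le2m\le P/2$. The probability that $v_i$ receives a slot which is poor for it is at most $4|T_i|\log N/P$. Fix $x$ for which this happens to at most
$$\frac{4\log N}{P}\sum_{i=1}^n|T_i|$$
vertices, and declare these exceptional. By $(*)$, the graph induced by the other vertices of $V_j$ has a blue copy in which each $v_i$ lies in $\Gamma(T_i)\cap I_{i+x}$. This extends the embedding and keeps it increasing.

Every edge of $H$ contributes to at most one of the sets $T_i$ during the whole process. By \eqref{ineq} and \eqref{P}, the total number of exceptional vertices is therefore at most
$$\frac{4m\log N}{P}\le\frac{8\epsilon s}{K^{3/2}}\le\frac{\epsilon s}{K}.$$
We map them injectively to $Q(A_K)$. This set is a blue clique and is completely joined to $A_1\cup\dots\cup A_{K-1}$. We have obtained a blue $\epsilon s$-almost ordered copy of $H$.

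Finally, suppose that $H$ has width at most $s/\epsilon$. Then no exceptions are needed. When we reach $V_j$, let $T$ be the set of images of all earlier vertices with a neighbor in $V_j$, so that $|T|\le s/\epsilon$. The set $\Gamma(T)\cap I_p$ is large for all but at most $2K^{1/4}m/\epsilon\le P/2$ values of $p$. At least $2m$ slots remain, and $(*)$ embeds all of $V_j$ in $\Gamma(T)$ in the correct order. Thus blue is universal.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
We first show that, with the parameters above, one of the colors is universal. Suppose that some set $W$ with $|W|\ge M_{h_0}$ is $(\rho_{h_0},\eta_{h_0})$-dense in red. Divide $W$ into $2m$ consecutive parts of size at least $|W|/(4m)$. Every $H\in\mathcal H$ is $\sqrt{2m}$-degenerate, and
$$8m^2\,\eta_{h_0}^{-\sqrt{2m}}\,\rho_{h_0}=8m^2\,2^{\sqrt2(\ell+4h_0)s-2\ell s}\le1 .$$
So Lemma \ref{greedy} gives a red ordered copy of every $H\in\mathcal H$, and red is universal.

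If there is no such $W$, then $[N]$ is $h_0$-sparse in red. We apply Lemma \ref{step} for $h=h_0,h_0+1,\dots$, exchanging the colors each time. The second alternative of the lemma is not available when $h=h_1$, so at some step we find a universal color. By \eqref{size}, a universal color thus exists in every coloring on at least $2^{18s\ell\log\ell}$ vertices.

It remains to choose $\ell$ for a given $0<\epsilon\le1/4$. If $\lfloor\log(2s)\rfloor\le\ell_0$, then $m$ is bounded by an absolute constant, and for large $c$ the coloring contains a monochromatic $K_{2m}$. Otherwise, let
$$\ell=\min\big\{\lfloor\log(2s)\rfloor,\ \max\{\ell_0+1,\lceil\log(1/\epsilon)\rceil\}\big\}.$$
Then $\ell\log\ell=O(\log(1/\epsilon)\log\log(1/\epsilon))$, and either $2^{-\ell}\le\epsilon$ or $2^{-\ell}s<1$. In the first case a universal color has both properties stated in the theorem. In the second case it contains an ordered copy of every member of $\mathcal H$. This completes the proof.
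\hfill$\Box$

\section{Concluding remarks}

Exceptional vertices arise at just one point of the proof, when slots are assigned to the vertices of an interval. Each vertex has few poor slots, but different vertices may have different ones, and an increasing assignment need not be able to avoid them all. Using more slots requires more marked vertices. By Lemma \ref{chain}, this requires sparser pairs, which is the reason for the dependence on $\epsilon$ in Theorem \ref{main}. We do not know how to remove this dependence, which is what the question of Brada\v{c}, Morawski, Sudakov and Wigderson asks for. A natural first step would be to obtain $o(\sqrt m)$ exceptional vertices with an absolute constant in the exponent.

Our argument uses that a pair which is sparse in red is nearly complete in blue, and so it does not extend to three colors. Without the order, Erd\H{o}s's bound holds for every fixed number of colors \cite{DS}. For ordered $d$-degenerate graphs on $n$ vertices and $q$ colors, Balko and Grinerov\'a \cite{BG} proved an upper bound of the form $n^{O((d\log n)^{q-1})}$. When $q\ge3$ and $d$ is of order $\sqrt m$, this is no better than the bound obtained from a complete graph on $2m$ vertices. It would be interesting to decide whether Theorem \ref{main} holds for three colors.

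\end{document}
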